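\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Lao}{\Lambda_0}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{On the local Borel transform of $\vp_4^4$-theory:\\
a short proof of Kopper's bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kopper's bounds on the perturbative Schwinger
functions of massive $\vp_4^4$-theory. These bounds are factorial in the
loop order, logarithmic in the momenta and explicit in the number of legs,
and they imply that the Borel transform converges in a disc independent of
the momenta. We use the flow equations at complex momenta, where the Schwarz
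lemma replaces all estimates on momentum derivatives. By adding a multiple of
the order of perturbation theory to the logarithm we also remove all
factorials from the induction. The constant in the bounds can be taken equal
to $10^5$.
\end{abstract}

\section{Introduction}

The perturbative coefficients of $\vp_4^4$-theory are expected to grow
factorially, for two different reasons. There are factorially many Feynman
graphs of a given order, and a single renormalized graph can be factorially
large, because it can carry a high power of the logarithm of a loop momentum.
De Calan and Rivasseau [CR] showed that the two effects together produce only
one factorial, so that the Borel transform of the series converges near the
origin. Multiscale proofs of bounds of this type were given in [GN] and
[FMRS]. Keller [Ke] derived the result from the flow equations of the
renormalization group [Po], [KKS].

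Kopper and Meunier [KM] used the flow equations to show that, at a fixed order,
the amputated functions with four or more legs grow at most logarithmically with
the momenta. Kopper [Ko] then proved a theorem which controls the order, the
momenta and the number of legs simultaneously. His estimates were later
used in the study of the operator product expansion [HK]. The proof in [Ko]
carries up to three momentum derivatives through the induction, together with
their decay in terms of the smallest partial sums of the momenta. It rests on
eight lemmata and on an induction hypothesis in seven parts. The four-point
function is recovered from its derivatives along paths adapted to four classes
of momentum configurations.

We prove the theorem of [Ko], in the form stated there, by a much shorter
argument. It differs from the original one in three respects.

First, we bound the Schwinger functions in a complex tube whose width is
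proportional to the running scale. Taylor remainders are then controlled by the
Schwarz lemma, and the flow equation is never differentiated. The remainder
estimate is needed only at scales above the external momenta. At lower scales we
simply take absolute values in the flow equation, and the integral over these
scales produces the logarithm of the momenta. Exceptional momenta therefore need
no separate treatment.

Secondly, we fix an upper bound $N$ on the order and replace $\log(s/m)$ by
$Y(s)=2N+\log(s/m)$. The powers $Y^j$, $j\le N$, all grow more slowly than
$\sqrt s$, with constant one, so they can be taken out of the convergent
integrals. Moreover $Y$ dominates the number of legs, and thus absorbs the
combinatorial factor which comes from closing a loop. A bound of the form $Y^l$
at loop order $l$ then reproduces itself. Factorials appear only at the very
end, when $Y^l$ is expanded.

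Thirdly, the remaining constants obey a quadratic recursion with fixed
coefficients, which is majorized by the Catalan numbers.

Each of these devices has predecessors. Flow equations at complex momenta were
studied in [KKSc], and analyticity near zero momentum was deduced from derivative
bounds in [HK]. Our tube is a momentum space counterpart of the exponential decay
of kernels used in multiscale analysis. The splitting (\ref{rep}) below, and the
exchange of logarithms for a small power at the cost of a factorial, are familiar
from that setting [GN], [FMRS]. Majorants for the flow equation go back to Brydges
and Kennedy [BK]; see [OS] for a recent expansion in binary trees for fermions.
The number of logarithms to be assigned to each function is taken from [KM] and
[Ko]. Our contribution is the way in which these ideas are combined. No estimate
from the papers cited is used in the proof.

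Section 2 recalls the flow equations and introduces the complex domain.
Section 3 contains four elementary lemmata. In Section 4 we state the theorem and
the induction hypothesis, and prove both.

\section{The flow equations}

We adopt the conventions of [Ko]; for the derivation of the equations see [KKS],
[M\"u]. Let $m>0$ and $0\le\La\le\Lao<\infty$, and write $\ka=\La+m$,
$\ka'=\La'+m$ and $\int_k=\int_{\mathbb R^4}d^4k/(2\pi)^4$. The regularized
propagator and its $\La$-derivative are
\[
C^{\La,\Lao}(k)=\frac{e^{-(k^2+m^2)/\Lao^2}-e^{-(k^2+m^2)/\La^2}}{k^2+m^2}\ ,
\qquad
\dot C^\La(k)=-\frac{2}{\La^3}\,e^{-(k^2+m^2)/\La^2}\ ,
\]
with $\dot C^0=0$. The bare interaction is $\frac{g}{4!}\int\vp^4$ plus
counterterms proportional to $\int\vp^2$, $\int(\partial\vp)^2$ and $\int\vp^4$.
We denote by $\cL^{\La,\Lao}_{2n,l}(p)$ the connected amputated Schwinger function
with $2n$ legs and $l$ loops, normalized as the coefficient of $\hbar^l\vp^{2n}$
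in the effective action. It is a symmetric, $O(4)$-invariant function of
$p=(p_1,\ldots,p_{2n})$, where $\sum p_i=0$. One has $\cL_{2,0}=0$ and
$\cL_{4,0}=g/4!$, and we put $\cL_{2n,-1}=0$. Since $\cL_{2n,l}$ is proportional
to $g^{n+l-1}$, we set $g/4!=1$, as is done in [Ko]. We often omit the cutoffs
from the notation.

The flow equation reads $\partial_\La\cL^\La_{2n,l}=F^\La_{2n,l}$, where
\begin{equation}\label{fe}
\begin{split}
F^\La_{2n,l}(p)={}&(n+1)(2n+1)\int_k\dot C^\La(k)\,\cL^\La_{2n+2,l-1}(k,-k,p)\\
&-{\sum}'\ 2n_1n_2\,
\Bigl[\cL^\La_{2n_1,l_1}(p_J,-q)\ \dot C^\La(q)\
\cL^\La_{2n_2,l_2}(q,p_{J^c})\Bigr]_{sy}\ .
\end{split}
\end{equation}
The sum $\sum'$ runs over $n_1+n_2=n+1$ and $l_1+l_2=l$, with $n_i\ge1$,
$l_i\ge0$ and $(n_i,l_i)\ne(1,0)$. The symbol $sy$ denotes the average over the
subsets $J\subset\{1,\ldots,2n\}$ with $2n_1-1$ elements, $p_J=(p_i)_{i\in J}$,
and $q=\sum_{i\in J}p_i$. If we put
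\[
d=2l+n-2\ ,
\]
the function in the first term has index $d-1$, and the two functions in the
second term have indices $d_1,d_2\ge0$ with $d_1+d_2=d-1$. None of these functions
has a larger value of $n+l$ than the left hand side. The only function with $d=0$
is $\cL_{4,0}=1$.

Let $T$ be the operator which takes the Taylor polynomial of degree $4-2n$ at
$p=0$, with $T=0$ for $n\ge3$. For $d\ge1$ the boundary conditions are
\begin{equation}\label{bc}
(1-T)\,\cL^{\Lao,\Lao}_{2n,l}=0\ ,\qquad T\,\cL^{0,\Lao}_{2n,l}=0\ .
\end{equation}
The first expresses the form of the bare interaction. The second is, by
$O(4)$-invariance, equivalent to the renormalization conditions
$\cL^{0,\Lao}_{4,l}(0)=\cL^{0,\Lao}_{2,l}(0)=\partial_{p^2}\cL^{0,\Lao}_{2,l}(0)=0$
for $l\ge1$. Integrating the flow equation with these conditions gives
\begin{equation}\label{rep}
\cL^{\La}_{2n,l}(p)=\int_0^\La d\La'\ TF^{\La'}_{2n,l}(p)
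\ -\int_\La^{\Lao}d\La'\ (1-T)F^{\La'}_{2n,l}(p)\ .
\end{equation}

We shall use these equations for $p_i\in\mathbb C^4$, always with $\sum p_i=0$.
Here $q^2=\sum_\mu q_\mu^2$, while $|q|$ is the Hermitian norm. We define
\[
\|p\|=\sum_{i=1}^{2n}|p_i|\ ,\qquad
D^\La=\{\,p:\ \|\im p\|<\ka\,\}\ ,\qquad
P=\sup(\ka,\|p\|)\ .
\]
The tube $D^\La$ increases with $\La$ and contains the complex ball $\|p\|<\ka$.
A function $f^\La(p)$ will be called {\it regular} if it is jointly continuous for
$0\le\La\le\Lao$, $p\in D^\La$, and holomorphic in $p$.

The norm $\|\cdot\|$ is adapted to the second term in (\ref{fe}). Indeed
$q=\sum_Jp_i=-\sum_{J^c}p_i$ implies
\begin{equation}\label{split}
\|(p_J,-q)\|\le\|p\|\ ,\qquad \|(q,p_{J^c})\|\le\|p\|\ ,\qquad 2|q|\le\|p\|\ ,
\end{equation}
and the same inequalities hold for the imaginary parts. Thus, if $p\in D^\La$, all
arguments of the Schwinger functions in (\ref{fe}) lie in their respective tubes
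$D^\La$, and $|\im q|<\ka/2$.

\section{Four elementary bounds}

We fix an integer $N\ge2$ and set
\[
Y(s)=2N+\log\frac sm\ ,\qquad s\ge m\ .
\]

\noindent{\it Lemma 1}: For $t\ge1$ and $0\le j\le N$ we have
$\ Y(ts)^j\le\sqrt t\ Y(s)^j$.

\smallskip\noindent{\it Proof}:
Since $Y(s)\ge2N$, we have
$Y(ts)\le Y(s)\bigl(1+\frac{\log t}{2N}\bigr)\le Y(s)\,t^{1/(2N)}$.\qed

\noindent{\it Lemma 2}: If $|\im q|\le\ka/2$, then
$|\dot C^\La(q)|\le23\,\ka^{-3}e^{-|q|^2/\ka^2}$. In particular
\begin{equation}\label{prop}
\sup(\ka,2|q|)^2\,|\dot C^\La(q)|\le\frac{35}{\ka}\ ,\qquad
\int_k\Bigl(1+\frac{2|k|}{\ka}\Bigr)^2|\dot C^\La(k)|\le3\ka\ .
\end{equation}

\noindent{\it Proof}:
Let $\La>0$ and $y=m/\La$. From $|\im q|^2\le\ka^2/4\le(\La^2+m^2)/2$ we get
\[
\frac{\re(q^2)+m^2}{\La^2}\ \ge\ \frac{|\re q|^2}{\La^2}+\frac{y^2}{2}-\frac12
\ \ge\ \frac{|q|^2}{\ka^2}+\frac{y^2}{2}-\frac34\ .
\]
Moreover $\La^{-3}=\ka^{-3}(1+y)^3$. The function $(1+y)^3e^{-y^2/2}$ has its
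maximum at $y=(\sqrt{13}-1)/2$, where it is less than $5.3$. As
$2e^{3/4}\cdot5.3<23$, the first claim follows. For (\ref{prop}) use
$\sup(1,4x^2)\,e^{-x^2}\le4/e$, and
$(1+2|k|)^2\le2+8k^2$ together with $\int_k(2+8k^2)\,e^{-k^2}=18/(16\pi^2)$.\qed

The next lemma contains all that we need about renormalization.

\medskip
\noindent{\it Lemma 3}: Let $r\in\{0,2\}$ and $0\le j\le N$, and let $T$ take the
Taylor polynomial of degree $r$ at $p=0$. Suppose that $G$ is regular and that
\[
|G^\La(p)|\le M\,\ka^{-1}P^r\,Y(P)^j\qquad\mbox{for all $\La$ and all $p\in D^\La$.}
\]
Then, for $p\in D^\La$,
\begin{align}
\int_0^\La d\La'\ |TG^{\La'}(p)|&\le3M\,P^r\,Y(P)^j\,\log\frac\ka m\ ,\label{low}\\
\int_\La^{\Lao}d\La'\ |(1-T)G^{\La'}(p)|&\le
4M\,P^r\,Y(P)^j\,\Bigl(2+\log\frac P\ka\Bigr)\ .\label{high}
\end{align}
The sum of the two integrals is at most $4M\,P^r\,Y(P)^{j+1}$.

\smallskip\noindent{\it Proof}:
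On the ball $\|p\|<\ka$ we have $P=\ka$, so that $|G^\La|\le B:=M\ka^{r-1}Y(\ka)^j$
there. By Cauchy's inequality for $z\mapsto G^\La(zp)$, the homogeneous Taylor term
of degree $i$ is bounded by $B\,(\|p\|/\ka)^i$ for every $p$. For $i\le r$ this is at
most $B\,(P/\ka)^r$. Therefore
\begin{equation}\label{crude}
|TG^\La(p)|\le3M\ka^{-1}P^r\,Y(P)^j\ ,\qquad
|(1-T)G^\La(p)|\le4M\ka^{-1}P^r\,Y(P)^j\ ,
\end{equation}
the first for every $p$ and the second for $p\in D^\La$. On the ball the function
$(1-T)G^\La$ is thus bounded by $4B$, and it vanishes to order $r+1$ at the origin.
The Schwarz lemma, applied on each complex line through the origin, gives
\begin{equation}\label{schwarz}
|(1-T)G^\La(p)|\le4M\ka^{-2}\,\|p\|^{r+1}\,Y(\ka)^j\qquad\mbox{if }\ \|p\|<\ka\ .
\end{equation}

Now fix $\La$ and $p\in D^\La$. For $\ka'\le P$ we have $\sup(\ka',\|p\|)\le P$, and we
use (\ref{crude}) at the scale $\La'$. Integration of $d\ka'/\ka'$ over $[m,\ka]$ gives
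(\ref{low}), and integration over $[\ka,P]$ gives the term $\log(P/\ka)$ in
(\ref{high}). For $\ka'>P$ we use (\ref{schwarz}) and Lemma 1. These scales
contribute at most
\[
4M\,P^{r+1}\,Y(P)^j\int_P^\infty\frac{d\ka'}{\ka'^2}\,\Bigl(\frac{\ka'}{P}\Bigr)^{1/2}
=\ 8M\,P^r\,Y(P)^j\ .
\]
The last assertion follows from $2+\log(P/m)\le Y(P)$.\qed

\noindent{\it Lemma 4}: Let $c>0$. Put $b_{2,0}=2$ and $b_{n,-1}=0$, and for $n\ge1$,
$l\ge0$ with $d=2l+n-2\ge1$ define
\begin{equation}\label{rec}
b_{n,l}=c\,\Bigl(b_{n+1,l-1}+{\sum}'\,b_{n_1,l_1}\,b_{n_2,l_2}\Bigr)\ .
\end{equation}
Then $b_{n,l}\le2\,(12c)^{d}$.

\smallskip\noindent{\it Proof}:
Let $\beta_d$ be the sum of the $b_{n,l}$ with $2l+n-2=d$. Then $\beta_0=2$, hence
$\beta_{d-1}=\frac12\beta_0\beta_{d-1}$, and summing (\ref{rec}) gives
\[
\beta_d\ \le\ c\,\Bigl(\beta_{d-1}+\sum_{d_1+d_2=d-1}\beta_{d_1}\beta_{d_2}\Bigr)
\ \le\ \frac{3c}{2}\sum_{d_1+d_2=d-1}\beta_{d_1}\beta_{d_2}\ .
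\]
The Catalan numbers satisfy $\gamma_0=1$,
$\gamma_d=\sum_{d_1+d_2=d-1}\gamma_{d_1}\gamma_{d_2}$ and $\gamma_d\le4^d$. By
induction $\beta_d\le2\,(3c)^d\,\gamma_d$.\qed

\section{Bounds on the Schwinger functions}

For real momenta let $|\vec p\,|=\sup_i|p_i|$. For the two-point function this is the
modulus of its single independent momentum. We abbreviate
\[
X=\log\sup\Bigl(\frac{|\vec p\,|}{\ka},\frac\ka m\Bigr)\ \ge\ 0\ .
\]

\noindent{\bf Theorem} (Kopper [Ko]){\bf :}
There is a constant $\tilde K$, which may be taken equal to $10^5$, such that for all
$0\le\La\le\Lao$ and all real momenta
\begin{align}
|\cL^{\La,\Lao}_{2n,l}(p)|&\le\ka^{4-2n}\ \frac{\tilde K^{2l+n-2}}{n!}\ (n+l)!\
\sum_{\la=0}^{l}\frac{X^\la}{2^\la\,\la!}\ ,&& n\ge2,\ l\ge0\ ,\label{thm1}\\
|\cL^{\La,\Lao}_{2,l}(p)|&\le\sup(|\vec p\,|,\ka)^2\ \frac{\tilde K^{2l}}{(l+1)^2}\ l!\
\sum_{\la=0}^{l-1}\frac{X^\la}{2^\la\,\la!}\ ,&& l\ge1\ .\label{thm2}
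\end{align}
The limits $\Lao\to\infty$ exist and obey the same bounds.

\medskip
We deduce the Theorem from the following statement, which is also our induction
hypothesis. The numbers $b_{n,l}$ are those of Lemma 4 with $c=16\cdot70=1120$.
They do not depend on $N$.

\medskip
\noindent{\bf Proposition:}
Let $n+l\le N$. Then $\cL_{2n,l}$ extends to a regular function. For
$p\in D^\La$, and with $Y=Y(P)$, it satisfies
\begin{align}
n\,|\cL^\La_{2n,l}(p)|&\le b_{n,l}\ \ka^{4-2n}\ Y^l\ ,&&n\ge2\ ,\label{p1}\\
2\,|\cL^\La_{4,l}(p)-\cL^\La_{4,l}(0)|&\le b_{2,l}\ \frac P\ka\ Y^{l-1}\ ,&&l\ge1\ ,
\label{p2}\\
|\cL^\La_{2,l}(p)|&\le b_{1,l}\ P^2\ Y^{l-1}\ ,&&l\ge1\ .\label{p3}
\end{align}

\noindent{\it Remarks}:
The sums in the Theorem are at most $e^{X/2}$. Hence the Borel transform
$\sum_l\cL_{2n,l}(p)\,z^l/l!$ converges for $|z|<\tilde K^{-2}$, whatever $n$ and $p$
are. For general $g$ the bounds are to be multiplied by $|g/4!|^{n+l-1}$. Our value of
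$\tilde K$ may be compared with the value $6.2\cdot10^5$ in the arXiv version of [Ko].
The proof given there also yields decay estimates for momentum derivatives, which
serve as its induction hypothesis. They are not part of the Theorem, and we neither
use nor reprove them.

\medskip
\noindent{\it Proof of the Proposition}:
We keep $N$ fixed and use induction on $d=2l+n-2$. For $d=0$ we have $\cL_{4,0}=1$
and $b_{2,0}=2$. Let $d\ge1$. The Proposition then holds for all functions on the
right hand side of (\ref{fe}). We write $F=F_{2n,l}$ and
\[
M=\frac{b_{n,l}}{16}=70\,\Bigl(b_{n+1,l-1}+{\sum}'\,b_{n_1,l_1}b_{n_2,l_2}\Bigr)\ .
\]

By (\ref{split}), formula (\ref{fe}) defines $F^\La$ on $D^\La$. This function is
regular, since Lemma 2 and (\ref{p1}) give a locally uniform integrable majorant for
the integral over $k$. As $\cL^{\Lao}_{2n,l}$ is a polynomial and the tubes increase
with $\La$, the expression $\cL^{\Lao}_{2n,l}-\int_\La^{\Lao}d\La'\,F^{\La'}$ is a
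regular extension of $\cL^\La_{2n,l}$. By Cauchy's formula $T$ commutes with the
$\La'$-integral, so that (\ref{bc}) gives (\ref{rep}) on all of $D^\La$. We now bound
the two terms of $F$, and then integrate.

\medskip
\noindent I) {\it The first term of (\ref{fe})}

\smallskip\noindent
This term is present only for $l\ge1$. Put $t=1+2|k|/\ka$. Then
$\sup(\ka,\|(k,-k,p)\|)\le tP$. By (\ref{p1}), Lemma 1 and (\ref{prop}), the term is
bounded by
\begin{equation}\label{loop}
(2n+1)\,b_{n+1,l-1}\,\ka^{2-2n}\,Y^{l-1}\int_k\sqrt t\ |\dot C^\La(k)|
\ \le\ 3(2n+1)\,b_{n+1,l-1}\,\ka^{3-2n}\,Y^{l-1}\ .
\end{equation}
For $n=1$ we split off the constant
$\tau^\La=6\,\cL^\La_{4,l-1}(0)\int_k\dot C^\La(k)$, which obeys
\begin{equation}\label{tad}
|\tau^\La|\le9\,b_{2,l-1}\,\ka\,Y(\ka)^{l-1}\le M\,\ka\,Y(\ka)^{l-1}\ .
\end{equation}
What remains is
$6\int_k\dot C^\La(k)\,[\cL^\La_{4,l-1}(k,-k,p)-\cL^\La_{4,l-1}(0)]$. It vanishes for
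$l=1$. For $l\ge2$ we use (\ref{p2}) in place of (\ref{p1}), and bound it by
\begin{equation}\label{loop2}
3\,b_{2,l-1}\,\frac P\ka\,Y^{l-2}\int_kt^{3/2}\,|\dot C^\La(k)|
\ \le\ 9\,b_{2,l-1}\,\ka^{-1}P^2\,Y^{l-2}\ .
\end{equation}

\noindent II) {\it The second term of (\ref{fe})}

\smallskip\noindent
By (\ref{split}) we may replace the value of $P$ in the bound for either factor by
its value for $p$. The weights $n_1$ and $n_2$ are absorbed by the left hand side of
(\ref{p1}). If one factor is a two-point function, its arguments are $\pm q$, and
(\ref{p3}) supplies a factor $\sup(\ka,2|q|)^2$, which we combine with
$\dot C^\La(q)$ by (\ref{prop}). If there is no such factor we use
$|\dot C^\La(q)|\le35\,\ka^{-3}$. The summand belonging to $(n_1,l_1,n_2,l_2)$ is
therefore bounded by
\begin{equation}\label{tree}
70\ b_{n_1,l_1}\,b_{n_2,l_2}\times
\begin{cases}
\ka^{3-2n}\,Y^{l}&\mbox{if }n_1,n_2\ge2\ ,\\
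\ka^{3-2n}\,Y^{l-1}&\mbox{if exactly one $n_i$ equals }1\ ,\\
\ka^{-1}P^2\,Y^{l-2}&\mbox{if }n_1=n_2=1\ .
\end{cases}
\end{equation}
For $n\ge3$ only the first two cases occur, for $n=2$ only the second, and for $n=1$
only the third.

\medskip
\noindent A) {\bf Irrelevant terms}, $n\ge3$

\smallskip\noindent
If $l\ge1$, then $2n+1\le2N\le Y$. So (\ref{loop}) and (\ref{tree}) give
$|F^\La(p)|\le M\ka^{3-2n}\,Y^l$. For $\ka'\ge\ka$ we have
$\sup(\ka',\|p\|)\le(\ka'/\ka)P$. By (\ref{rep}), with $T=0$, and by Lemma 1,
\[
n\,|\cL^\La_{2n,l}(p)|\ \le\ nM\,Y^l\int_\ka^\infty d\ka'\ \ka'^{\,3-2n}
\Bigl(\frac{\ka'}{\ka}\Bigr)^{1/2}
=\ \frac{n}{2n-\frac92}\ M\,\ka^{4-2n}\,Y^l\ .
\]
The fraction is at most $2$, which proves (\ref{p1}).

\medskip
\noindent B) {\bf Relevant terms}, $n\le2$

\smallskip\noindent
a) $n=2$: Here (\ref{loop}) and (\ref{tree}) give
$|F^\La(p)|\le M\ka^{-1}Y^{l-1}$. We apply Lemma 3 with $r=0$ and $j=l-1$ to
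(\ref{rep}). It gives $|\cL^\La_{4,l}(p)|\le4M\,Y^l$, and hence (\ref{p1}). The first
integral in (\ref{rep}) equals $\cL^\La_{4,l}(0)$. So (\ref{high}) gives
\[
|\cL^\La_{4,l}(p)-\cL^\La_{4,l}(0)|\ \le\ 4M\,Y^{l-1}\Bigl(2+\log\frac P\ka\Bigr)
\ \le\ 8M\ \frac P\ka\ Y^{l-1}\ ,
\]
which is (\ref{p2}).

\smallskip\noindent
b) $n=1$: Write $F=\tau+G$. If $l=1$, then $G=0$. If $l\ge2$, then (\ref{loop2}) and
(\ref{tree}) give $|G^\La(p)|\le M\ka^{-1}P^2\,Y^{l-2}$. By Lemma 3, with $r=2$ and
$j=l-2$, the contribution of $G$ to (\ref{rep}) is at most $4MP^2\,Y^{l-1}$. The
constant $\tau$ enters only the first integral in (\ref{rep}), and by (\ref{tad}) it
contributes at most $M\ka^2\,Y^{l-1}$. This proves (\ref{p3}).\qed

\noindent{\it Proof of the Theorem}:
Given $n$ and $l$, choose $N=n+l$. For real momenta
\[
\frac Pm\ \le\ 2n\ \sup\Bigl(1,\frac{|\vec p\,|}{\ka}\Bigr)\,\frac\ka m
\ \le\ 2n\,e^{2X}\ ,
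\]
so that $Y\le4N+2X$. For $0\le j\le N$ the binomial theorem and
$\binom j\la\le N^\la/\la!$ give
\[
Y^j\ \le\ 4^j\Bigl(N+\frac X2\Bigr)^j\ \le\ (4N)^j\sum_{\la=0}^j\frac{X^\la}{2^\la\,\la!}\ .
\]
Furthermore
\begin{equation}\label{fact}
N^l\ \le\ e^l\ \frac{(n+l)!}{n!}\ ,
\end{equation}
because $N!/n!=l!\binom Nl\ge(l/e)^l\,(N/l)^l$ for $l\ge1$. By Lemma 4,
$b_{n,l}\le2K^{2l+n-2}$ with $K=12c=13440$.

For $n\ge2$ we take $j=l$. Then (\ref{p1}) implies (\ref{thm1}) as soon as
$\tilde K^2\ge4eK^2$. For $n=1$ we take $j=l-1$. Now (\ref{fact}) reads
$N^{l-1}\le e^l\,l!$, and $P\le2\sup(|\vec p\,|,\ka)$, so (\ref{p3}) gives
\[
|\cL^\La_{2,l}(p)|\ \le\ \sup(|\vec p\,|,\ka)^2\ (4eK^2)^l\ l!\
\sum_{\la=0}^{l-1}\frac{X^\la}{2^\la\,\la!}\ .
\]
Since $(l+1)^2\le4^l$, this implies (\ref{thm2}) as soon as $\tilde K^2\ge16eK^2$.
Both conditions hold for $\tilde K=10^5>7K$.

It remains to let $\Lao\to\infty$. We claim that $\cL^{\La,\Lao}_{2n,l}(p)$ converges
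for each $\La$ and each $p\in D^\La$, and argue once more by induction on $d$. The
function $\dot C^\La$ and all the majorants found above are independent of $\Lao$.
Dominated convergence therefore applies successively to the integral over $k$ in
(\ref{fe}), to Cauchy's formula for $TF$, and to the two integrals in (\ref{rep}).
This proves the claim, and the bounds pass to the limit.\qed

\section*{References}

\begin{itemize}
\item[{[BK]}] D. C. Brydges and T. Kennedy, Mayer expansions and the Hamilton-Jacobi
equation, J. Stat. Phys. {\bf 48}, 19-49 (1987).
\item[{[CR]}] C. de Calan and V. Rivasseau, Local existence of the Borel transform in
Euclidean $\Phi_4^4$, Commun. Math. Phys. {\bf 82}, 69-100 (1981).
\item[{[FMRS]}] J. Feldman, J. Magnen, V. Rivasseau and R. S\'en\'eor, Bounds on
renormalized Feynman graphs, Commun. Math. Phys. {\bf 100}, 23-55 (1985).
\item[{[GN]}] G. Gallavotti and F. Nicol\`o, Renormalization theory in
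four-dimensional scalar fields I, II, Commun. Math. Phys. {\bf 100}, 545-590 and
{\bf 101}, 247-282 (1985).
\item[{[HK]}] S. Hollands and Ch. Kopper, The operator product expansion converges in
perturbative field theory, Commun. Math. Phys. {\bf 313}, 257-290 (2012).
\item[{[Ke]}] G. Keller, Local Borel summability of Euclidean $\Phi^4_4$: a simple
proof via differential flow equations, Commun. Math. Phys. {\bf 161}, 311-322 (1994).
\item[{[KKS]}] G. Keller, Ch. Kopper and M. Salmhofer, Perturbative renormalization
and effective Lagrangians in $\Phi_4^4$, Helv. Phys. Acta {\bf 65}, 32-52 (1992).
\item[{[KKSc]}] G. Keller, Ch. Kopper and C. Schophaus, Perturbative renormalization
with flow equations in Minkowski space, arXiv:hep-th/9605137.
\item[{[KM]}] Ch. Kopper and F. Meunier, Large momentum bounds from flow equations,
Ann. Henri Poincar\'e {\bf 3}, 435-450 (2002).
\item[{[Ko]}] Ch. Kopper, On the local Borel transform of perturbation theory,
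Commun. Math. Phys. {\bf 295}, 669-699 (2010), arXiv:0902.2483.
\item[{[M\"u]}] V. F. M\"uller, Perturbative renormalization by flow equations,
Rev. Math. Phys. {\bf 15}, 491-557 (2003).
\item[{[OS]}] P. Obernolte and M. Salmhofer, Integrating Polchinski's equation by
convergent binary tree expansions, arXiv:2606.21644.
\item[{[Po]}] J. Polchinski, Renormalization and effective Lagrangians,
Nucl. Phys. {\bf B231}, 269-295 (1984).
\end{itemize}

\end{document}
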